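\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\bpoa}{\mathrm{BPoA}}

\title{Sharp Efficiency Bounds for the Walrasian Mechanism\\ and Declared Welfare Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Walrasian mechanism collects reported valuations and implements a competitive equilibrium of the reported market. Babaioff, Lucier, Nisan and Paes Leme proved that its pure Nash equilibria lose at most a factor $4$ in welfare when agents have gross substitutes valuations and do not overbid. Their theorem covers every mechanism that maximizes declared welfare and charges at most the bids.

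We show that the optimal constant in this theorem is $1+e/(e-1)\approx2.582$. For the Walrasian mechanism itself we lower the bound to $2.4203\ldots$, the root of $\rho=2+\ln(1+(\rho-1)/e)$. The proof only needs that no agent overbids on a part of the bundle he wins, and under this hypothesis the bound is exact. If overbidding is excluded on all bundles, we give a lower bound of $2.3$.

For Bayes-Nash equilibria with correlated values, the optimal constant for the whole class is $3.146\ldots$, while the Walrasian mechanism guarantees $2.584$. All upper bounds extend to agents who overbid by a bounded factor.
\end{abstract}

\section{Introduction}

Market-clearing prices allocate goods efficiently as long as buyers take those prices as given. A buyer who is large enough to move prices can do better by understating his demand. Following Hurwicz \cite{Hurwicz}, this behavior is studied through the \emph{Walrasian mechanism}. Each agent reports a valuation, and a competitive equilibrium of the reports determines allocation and payments. The \emph{Price of Anarchy} of this game is the worst ratio between the optimal welfare and the welfare at an equilibrium.

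Babaioff, Lucier, Nisan and Paes Leme \cite{BLNP} bounded this ratio in markets of every size. For gross substitutes valuations, and bids that exceed values by at most a factor $1+\gamma$, they proved an upper bound of $4+2\gamma$ and a lower bound of $2+\gamma$. The upper bound holds for pure and Bayes-Nash equilibria of every \emph{declared welfare maximizer}, meaning a mechanism that optimizes the reported welfare and charges no one more than his bid. We know of no later improvement for heterogeneous goods in markets of arbitrary size. This paper asks what the right constants are.

\paragraph{Our results}
Our first result is that every declared welfare maximizer has pure Price of Anarchy at most
\[
1+(1+\gamma)\frac{e}{e-1}\approx 2.582+1.582\,\gamma ,
\]
and that at $\gamma=0$ no smaller constant is valid for the class. Walrasian mechanisms satisfy the stronger bound $\rho_\gamma$, and Bayes-Nash equilibria are governed by two further constants. The three numbers are the unique roots larger than $1$ of
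\begin{equation}\label{eq:constants}
\rho_\gamma=2+\gamma+\ln\Big(1+\frac{\rho_\gamma-1}{e}\Big),\qquad
\beta_\gamma=2+\gamma+\ln\frac{1+\beta_\gamma}{2},\qquad
\alpha_\gamma=2+\gamma+\ln\alpha_\gamma .
\end{equation}

The answer depends on where overbidding is restricted. It may be restricted on the bundle an agent wins (the \emph{weak} condition), on all subsets of that bundle (\emph{hereditary}), or on all bundles (\emph{strong}). The table gives our results at $\gamma=0$. In each row, the bounds of \cite{BLNP} are $2$ and $4$.

\begin{center}
\begin{tabular}{llll}
\hline
Mechanism & Equilibria & Condition & Price of Anarchy\\
\hline
worst declared welfare maximizer & pure & strong & $=1+\frac{e}{e-1}\approx2.582$\\
worst declared welfare maximizer & Bayes-Nash & strong & $=\alpha_0\approx3.146$\\
English Walrasian & pure & weak & $=\alpha_0\approx3.146$\\
English Walrasian & pure & hereditary & $=\rho_0\approx2.420$\\
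English Walrasian & pure & strong & between $2.300$ and $\rho_0$\\
any Walrasian & Bayes-Nash & hereditary & $\le\beta_0\approx2.583$\\
\hline
\end{tabular}
\end{center}

The second, third and fourth rows are exact for every $\gamma\ge0$. The last two rows are not settled exactly.

The proof in \cite{BLNP} uses only the weak condition, so by the third row no argument of that kind can go below $3.146$. To do better we follow an ascending price process, in which one agent competes for the goods that the others' bids leave to him. The process tracks the prices of the goods he should get in the optimum, and also of the goods he holds and would have to give up. Equilibrium limits how fast the other agents can release goods as these prices rise.

The theorems of \cite{BLNP} are phrased in terms of an \emph{exposure factor}. For declared welfare maximizers as defined there, this is equivalent to the strong condition. For the Walrasian mechanism it is a less restrictive requirement. We treat it separately in Appendix~\ref{app:exposure} and obtain the bound $3.79+1.85\gamma$.

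\paragraph{Other related work}
The closest results concern the uniform price auction for identical items. Markakis and Telelis \cite{MT} analyzed its equilibria in undominated strategies. De Keijzer, Markakis, Sch\"afer and Telelis \cite{KMST} proved the upper bound $\alpha_0$ for its Bayes-Nash equilibria. Birmpas, Markakis, Telelis and Tsikiridis \cite{BMTT} showed that its pure Price of Anarchy is $2.1885$. Kroll, Sch\"afer and Tsikiridis \cite{KST} recently obtained the same constant for coarse correlated equilibria under uniform bidding. Our lower bound of $2.3$ shows that heterogeneous goods are strictly worse. In a different direction, Cole and Tao \cite{CT} proved that the Price of Anarchy of the Walrasian mechanism tends to $1$ in large markets with uncertain supply.

We borrow several ideas. Our upper bound $\alpha_\gamma$ adapts the randomized deviations of Syrgkanis and Tardos \cite{ST} and of \cite{KMST}; what is new there is its tightness. Our examples use bid curves that leave a rival indifferent between quantities, and unit-demand agents who spread their bids over many items, as in \cite{KMST,BMTT}. The distribution in Example~\ref{ex:bayes} is of the kind used for first-price auctions in \cite{CKST}. The potential in our price process is akin to the Lyapunov function of Ausubel \cite{Ausubel}.

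\section{Preliminaries}

\paragraph{Notation}
There are $n\ge2$ agents and a finite set $M$ of items. A valuation is a monotone function $v:2^M\to\mathbb R_+$ with $v(\emptyset)=0$. A price vector $\vc p\in\mathbb R_+^M$ is identified with the additive valuation $\vc p(T)=\sum_{j\in T}p_j$. An agent \emph{demands} $T$ at $\vc p$ if $T$ maximizes $v(T)-\vc p(T)$. For a profile $\vc b=(b_1,\dots,b_n)$ of valuations, $W(T)$ is the largest total value of a partition of $T$ among the agents. We write $W_{-i}(T)$ for the same quantity without agent $i$.

\paragraph{Classes of valuation functions}
A valuation is \emph{gross substitutes} if, whenever $T$ is demanded and some prices are raised, some new demanded set contains all items of $T$ whose price did not change. All valuations and bids in this paper are gross substitutes. We use the following standard facts \cite{GS,LLN,Murota}. Such valuations are submodular. The class is closed under nonnegative scaling and under adding an additive valuation. The functions $W$ and $W_{-i}$ are again gross substitutes.

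The class contains the \emph{assignment valuations}. Here the agent owns a set of \emph{slots}, each slot has a value for each item it \emph{accepts}, and $v(T)$ is the weight of a maximum matching between $T$ and the slots.

\paragraph{Market economy}
A \emph{Walrasian equilibrium} is a price vector together with a partition of $M$ in which each agent demands his bundle. For gross substitutes an equilibrium exists \cite{KC}. Its partition is optimal, its prices form an equilibrium with every optimal partition, and there is a least equilibrium price vector \cite{GS}.

Fix bids $\vc b_{-i}$ and put
\[
\Phi_i(\vc p)=\max_{Z\subseteq M}\big[\vc p(Z)+W_{-i}(M\setminus Z)\big].
\]
A set attaining the maximum is \emph{available} to $i$ at $\vc p$. Suppose the other agents demand disjoint bundles at $\vc p$. Then the set $Z$ of remaining items is available, because it attains the upper bound $\Phi_i(\vc p)\le \vc p(M)+\sum_{k\ne i}\max_T[b_k(T)-\vc p(T)]$.

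\paragraph{Declared Welfare Maximizers}
Agent $i$ has a true valuation $v_i$ and may submit any gross substitutes bid $b_i$. He receives a bundle $x_i$, pays $\pi_i$, and has utility $u_i=v_i(x_i)-\pi_i$. The mechanism is a \emph{declared welfare maximizer} if $(x_1,\dots,x_n)$ is a partition maximizing $\sum_ib_i(x_i)$ and $0\le\pi_i\le b_i(x_i)$. Ties may be broken in any way.

The definition in \cite{BLNP} has one more requirement:
\begin{itemize}
\item[($\ast$)] for all $\vc b$ and $i$ there are bids $\vc b'_{-i}$ against which $b_i$ wins the same bundle $x_i$ and pays $b_i(x_i)$.
\end{itemize}
Our upper bounds do not need ($\ast$). The mechanisms in our lower bounds for the class satisfy it.

\paragraph{Walrasian mechanism}
A \emph{Walrasian mechanism} selects a Walrasian equilibrium of the bids and charges $\pi_i=\vc p(x_i)$. The \emph{English} one selects the least prices. Since $x_i$ is available at $\vc p$, every Walrasian mechanism charges at least the VCG payment $W_{-i}(M)-W_{-i}(M\setminus x_i)$.

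\paragraph{Overbidding and exposure}
Let $\gamma\ge0$, and consider the inequality $b_i(T)\le(1+\gamma)v_i(T)$. A bid profile is \emph{weakly}, \emph{hereditarily} or \emph{strongly $\gamma$-bounded} if for every $i$ it holds, respectively, for $T=x_i$, for all $T\subseteq x_i$, or for all $T\subseteq M$.

As in \cite{BLNP}, a bid has \emph{exposure factor} $\gamma$ if $\pi_i\le(1+\gamma)v_i(x_i)$ whatever the others bid.

\begin{observation}\label{obs:exposure}
In a declared welfare maximizer satisfying \textup{($\ast$)}, all bids have exposure factor $\gamma$ if and only if the profile is strongly $\gamma$-bounded.
\end{observation}

\begin{proof}
One direction follows from $\pi_i\le b_i(x_i)$. For the other, fix $T$. Let one opponent bid very high on each item outside $T$, and let all other opposing bids be zero. Then $i$ wins some $T'\subseteq T$ with $b_i(T')=b_i(T)$. By ($\ast$), $b_i(T')\le(1+\gamma)v_i(T')\le(1+\gamma)v_i(T)$.
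\end{proof}

Although \cite{BLNP} lists the Walrasian mechanism among those satisfying ($\ast$), it does not satisfy it. An agent who bids marginal values $2$ and $1$ for two identical items pays at most $2$ for the pair. This does not affect the bound of \cite{BLNP} for agents who do not overbid, but it is the reason for Appendix~\ref{app:exposure}.

\paragraph{Equilibria and Price of Anarchy}
Let $(x_1^*,\dots,x_n^*)$ be an optimal partition for the true valuations. Put $\opt=\sum_iv_i(x_i^*)$ and $\sw=\sum_iv_i(x_i)$. We write $\poa^w_\gamma\ge\poa^h_\gamma\ge\poa^s_\gamma$ for the supremum of $\opt/\sw$ over all markets and all pure Nash equilibria that are weakly, hereditarily or strongly $\gamma$-bounded. Deviations are unrestricted.

In the Bayesian setting the valuations have an arbitrary joint distribution with $\E[\opt]<\infty$, and each agent knows only his own. We define $\bpoa^w_\gamma$, $\bpoa^h_\gamma$ and $\bpoa^s_\gamma$ in the same way from $\E[\opt]/\E[\sw]$ at Bayes-Nash equilibria, with the bound on bids holding almost surely.

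\section{Existence of Inefficient Equilibria}\label{sec:lower}

This section proves all the lower bounds in the table. Equilibrium bids will be assignment valuations, for which deviations are easy to price.

\begin{observation}\label{obs:slot}
Suppose that the agents other than $i$ bid assignment valuations, and that a declared welfare maximizer gives $T$ to $i$. Match each other agent's bundle optimally to his slots. If an empty slot has value $w$ for an item $j\in T$, then $b_i(T)-b_i(T\setminus\{j\})\ge w$, and every Walrasian price of $j$ is at least $w$.
\end{observation}

Indeed, item $j$ would add at least $w$ to the declared value of the slot's owner. We also note that if all slots can simultaneously receive an item they value most, then zero prices are Walrasian, and the English mechanism charges nothing.

\subsection{Declared welfare maximizers}

Fix a partition $\vc x$ with at least two nonempty bundles. Fix also a set $\mathcal E$ of bid profiles at which $\vc x$ is optimal, any two of which differ in the bids of at least two agents. The \emph{rebate mechanism} maximizes declared welfare and chooses $\vc x$ whenever it is optimal. It charges nothing on $\mathcal E$ and charges the bids elsewhere. Thus an agent who deviates from a profile in $\mathcal E$ pays his bid.

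Property ($\ast$) is trivial outside $\mathcal E$. On $\mathcal E$, let some $k\ne i$ with $x_k\neq\emptyset$ add $1$ per item of $x_k$ to his bid. Then $\vc x$ stays optimal and the profile leaves $\mathcal E$. So ($\ast$) holds.

\begin{example}[Pure equilibria]\label{ex:pure}
There is an item $g$ and a set $S$ of $N=\lfloor ed\rfloor$ further items, where $d$ is a large integer. Put $Q=\sum_{j=d+1}^N(1-d/j)=(e-2+o(1))d$.
\begin{itemize}
\item Agent 1 is additive, with value $d$ for $g$ and $1$ for each item of $S$. He bids $d$ on $g$ only.
\item Agent 2 has value $Q$ for any set meeting $S$. He bids slots accepting $S$, of values $1-d/j$ for $j=d+1,\dots,N$.
\item Agent 3 has value $d$ for $g$ only, and bids truthfully.
\end{itemize}
Nobody overbids. Use the rebate mechanism with $\vc x=(\{g\},S,\emptyset)$ and with $\mathcal E$ consisting of this profile.

Agent 2 has the largest possible utility, and agent 3 cannot win $g$ for less than $d$. Suppose agent 1 deviates and wins $y$ items of $S$. If $y>d$, at least $y-d$ slots of agent 2 are empty, and one of them has value at least $1-d/y$. A submodular bid on a set is at least the sum of the marginal bids on its items. By Observation~\ref{obs:slot}, agent 1 therefore pays at least $\max\{0,y-d\}$, plus $d$ if he wins $g$. His utility is at most $d$, so the profile is an equilibrium.

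Here $\sw=d+Q$ and $\opt\ge d+Q+N-1$. The ratio of these two quantities tends to $1+e/(e-1)$.
\end{example}

\begin{example}[Bayes-Nash equilibria]\label{ex:bayes}
Write $\alpha=\alpha_\gamma$. Let $Z_1,\dots,Z_L$ be independent, with $\Pr[Z_j\le z]=1/(\alpha-z)$ for $0\le z\le\alpha-1$. Then $\E Z_j=\alpha-1-\ln\alpha=1+\gamma$. Put $a_0=1$ and $a_{j+1}=a_jZ_{j+1}/(1+\gamma)$, so that $\E a_j=1$.

The items are $0,\dots,L$, and each item $j$ has a holder and a rival. The holder is additive, with value $a_j$ for item $j$ and, if $j<L$, value $\alpha a_j$ for item $j+1$. He bids $(1+\gamma)a_j$ on item $j$ only. The rival has value $a_j$ for item $j$ only and bids truthfully. Use the rebate mechanism in which $\vc x$ gives each item to its holder and $\mathcal E$ contains all these profiles.

No agent can win an item $j$ with a marginal bid below $a_j$, so rivals and the last holder have no profitable deviation. Suppose holder $j<L$ deviates to $b'$, and let $t=b'(\{j+1\})$. By submodularity he wins item $j+1$ only if $t\ge a_jZ_{j+1}$. He pays at least $t$ if he wins it, and at least $a_j$ more if he wins item $j$. Given $a_j$, his expected utility is thus at most $\max\{0,\alpha a_j-t\}\cdot\Pr[a_jZ_{j+1}\le t\mid a_j]\le a_j$.

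This is a strongly $\gamma$-bounded Bayes-Nash equilibrium, with $\E[\sw]=L+1$ and $\E[\opt]\ge\alpha L$.
\end{example}

\subsection{The English Walrasian mechanism}

\begin{example}[Weakly bounded bids]\label{ex:weak}
There are two agents and two disjoint sets $S_1,S_2$ of $N$ items each. Agent $i$ has valuation $|T\cap S_i|$. His bid has $d$ slots of small value $\eta>0$ accepting $S_i$. It also has slots of values $1-d/j$, for $j=d+1,\dots,N$, accepting $S_{3-i}$.

All slots are filled, prices are zero, and each agent has utility $d$. An agent who deviates and wins $y>d$ items of his own set pays at least $1-d/y$ for each of them. So this is an equilibrium, with $\opt/\sw=N/d$. Let $d\to\infty$ with $N/d\to r\in(1,\alpha_\gamma)$. The winning bids are $(r-1-\ln r+\eta+o(1))d$, which is below $(1+\gamma)d$ for small $\eta$. Hence $\poa^w_\gamma\ge\alpha_\gamma$.
\end{example}

The next two examples share a gadget. Let $X,F,S$ be disjoint sets with $|X|=|F|=K$ and $|S|=N$. Let $0<d<N$ and $c=d/(K+d)$, so that $(1-c)d=Kc$. A \emph{barrier} on $(X,F,S)$ consists of the following $K+N$ slots.
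\begin{itemize}
\item There are $K+d$ \emph{low} slots, accepting $X\cup F\cup S$. For $j\le d$, the $j$-th has a value in $[j/(K+j),\,c]$. The other $K$ have value $c$.
\item There are $N-d$ \emph{high} slots, accepting $S$, of values $1-Kc/j$ for $j=d+1,\dots,N$. These values exceed $c$.
\end{itemize}
A slot may in addition have a bonus $\eta\ge0$ for one accepted item, where $c+\eta$ is below every high value. A barrier \emph{of scale $a$} has all values and bonuses multiplied by $a$.

\begin{lemma}\label{lem:barrier}
Suppose the agents other than $i$ bid assignment valuations whose slots include a barrier of scale $a$. Suppose a Walrasian mechanism gives $T$ to $i$, and put $y=|T\cap S|$ and $z=\min\{K,|T\cap(X\cup F)|\}$. Then the items of $T\cap(X\cup F\cup S)$ cost at least $a(y+z-K)$.
\end{lemma}

\begin{proof}
Take $a=1$. Let $k_L$ and $k_H$ be the numbers of empty low and high slots. Let $\lambda$ be the largest value of an empty low slot, and $\mu\ge\lambda$ the largest value of any empty slot of the barrier. Bonuses are not counted, and both numbers are $0$ if no such slot exists. By Observation~\ref{obs:slot} the cost is at least $\lambda z+\mu y$. So it suffices to prove
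\[
(1-\lambda)z+(1-\mu)y\le K .
\]

The high slots have at most $N-y$ items to use, so $y\le d+k_H$. If $k_H>0$ or $\lambda=c$, then $\mu\ge1-Kc/(d+k_H)$, and hence
\begin{equation}\label{eq:high}
(1-\mu)y\le Kc .
\end{equation}
If $\lambda=c$, we add $(1-\lambda)z\le K-Kc$ and are done.

Now let $\lambda<c$. Every empty low slot has an index $j\le d$ with $j/(K+j)\le\lambda$, so $(1-\lambda)(K+k_L)\le K$. If $k_H=0$, comparing filled slots with remaining items gives $K+N-k_L\le2K+N-y-z$. Then $y+z\le K+k_L$, which suffices because $\mu\ge\lambda$.

If $k_H>0$, no low slot holds an item of $S$, since moving that item to an empty high slot would increase declared welfare. Hence $K+d-k_L\le2K-z$. This gives $(1-\lambda)z\le K-(1-\lambda)d\le K-Kc$, and we add \eqref{eq:high}.
\end{proof}

\begin{example}[Hereditarily bounded bids]\label{ex:hereditary}
Fix $0<\Delta<\rho_\gamma-1$. Use barriers whose $j$-th low slot has value $j/(K+j)$, with $N/K\to\Delta$ and $d/K\to\delta=\Delta/e$. As $K\to\infty$, the total value of the slots divided by $K$ tends to
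\[
\int_0^\delta\frac{y\,dy}{1+y}+c+\int_\delta^\Delta\Big(1-\frac cy\Big)dy
=\Delta-\ln\Big(1+\frac\Delta e\Big)<1+\gamma,
\]
where $c=\delta/(1+\delta)$. Fix $K,N,d$ and a bonus $\eta>0$ such that the total value, bonuses included, is at most $(1+\gamma)K$.

Agents are arranged in levels $0,\dots,L$. Each agent has a scale $a$ and bids $K$ slots. Each slot has a \emph{home} item, and $X$ denotes the set of the agent's home items. Level $0$ has $K^L$ agents of scale $1$. Each of their slots accepts only its own new home item, at value $1$.

Given level $l<L$, we build level $l+1$. For each agent of level $l$, with scale $a$ and home items $X$, create new sets $F,S$ and a barrier of scale $a$ on $(X,F,S)$. Match its slots bijectively to home items in $F\cup S$, with high slots matched into $S$. Give each slot the bonus for its home item. The agent's true valuation is
\[
v(T)=a\big(\min\{K,|T\cap(X\cup F)|\}+|T\cap S|\big).
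\]
Next, split level $l$ into groups of $K$ agents of equal scale. This is possible because, inductively, the number of agents of each scale is a multiple of $K^{L-l}$. For each group and each position in the barrier, create an agent of level $l+1$ who owns the $K$ slots in that position. His scale is their common value for their home items, divided by $1+\gamma$. Agents of level $L$ have valuation $a|T\cap X|$. All these valuations are assignment valuations.

Every item is the home of exactly one slot, and every slot strictly prefers its home. So each agent receives his set $X$, pays nothing, and has utility $aK$. For $T\subseteq X$ we have $b(T)\le(1+\gamma)a|T|=(1+\gamma)v(T)$. Agents of level $L$ have the largest possible utility. By Lemma~\ref{lem:barrier}, no other agent can exceed $aK$. So this is a hereditarily $\gamma$-bounded equilibrium.

By the choice of parameters, the welfare of a level does not increase with $l$. Giving each agent below level $L$ his set $F\cup S$ multiplies his value by $1+N/K$. Hence $\opt/\sw\ge(1+N/K)L/(L+1)$, and in the limit $\poa^h_\gamma\ge\rho_\gamma$.
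\end{example}

In that example, agents bid on items outside their bundles which they do not value. The next example has no overbidding at all.

\begin{example}[Strongly bounded bids]\label{ex:strong}
Let $K$ be even, and put $K_l=3^lK$ and $a_l=3^{-l}$. The items form disjoint sets $X_0,\dots,X_L$ with $|X_l|=K_l$. For $l<L$, split $X_{l+1}$ into $F_l$ and $S_l$, of sizes $K_l$ and $2K_l$.

Agent $0$ bids $K$ slots of value $1$ accepting $X_0$. Agent $l+1$ bids a barrier of scale $a_l$ on $(X_l,F_l,S_l)$, with $d=K_l/2$, no bonuses, and all low slots at the level $c=1/3$. Thus agent $l$ has $K_l$ slots, each of value at least $a_l$. Let $Q_l$ be their total value. For $l<L$, the valuation $v_l$ is obtained from $b_l$ by letting each slot also accept $F_l$, and then adding $a_l|T\cap S_l|$. Put $v_L=b_L$. Clearly $b_l\le v_l$ on every bundle.

All slots can be filled, and by induction on $l$ this forces agent $l$ to receive $X_l$. Prices are zero, so his utility is $Q_l$. This is the maximum possible for agent $L$. Suppose an agent $l<L$ deviates and wins $T$ at prices $\vc p$.

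If $l\ge1$, an item $j\in T\cap X_{l-1}$ adds at most $a_l$ to his value. Availability of $T$ and submodularity give
\[
p_j\ge W_{-l}\big((M\setminus T)\cup\{j\}\big)-W_{-l}(M\setminus T)\ge W_{-l}(M)-W_{-l}(M\setminus\{j\})\ge a_{l-1}.
\]
The last step holds because, without $j$, agents $0,\dots,l-1$ have more slots than acceptable items. So such items bring him no gain. The rest of $T$ is worth at most $Q_l+a_l(y+z-K_l)$, with $y,z$ as in Lemma~\ref{lem:barrier}. By that lemma his utility is at most $Q_l$, so the profile is an equilibrium.

For $l\ge1$ we have $Q_l/K\to\frac12+\int_{1/2}^2(1-\frac1{3y})\,dy=2-\frac13\ln4$ as $K\to\infty$. Agent $l<L$ values $X_{l+1}$ at $Q_l+2K$. Letting $K$ and $L$ grow gives
\[
\poa^s_0\ge1+\frac{6}{6-\ln4}>2.3 .
\]
\end{example}

\section{Bounding the inefficiency of equilibria}

We first state the results, with the constants of \eqref{eq:constants}. Their lower bounds are the examples of Section~\ref{sec:lower}, and the upper bounds are proved in the subsections below. In view of Observation~\ref{obs:exposure}, the first theorem replaces the bound $4+2\gamma$ in Theorem~4.1 of \cite{BLNP}.

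\begin{theorem}\label{thm:pure}
Every declared welfare maximizer satisfies
\[
\poa^s_\gamma\le\poa^h_\gamma\le1+(1+\gamma)\frac e{e-1}.
\]
For $\gamma=0$, the supremum of $\poa^s_0$ over declared welfare maximizers with property \textup{($\ast$)} equals $1+e/(e-1)$.
\end{theorem}

The mechanism in Example~\ref{ex:pure} charges less than VCG. Excluding this gives a better bound.

\begin{theorem}\label{thm:walras}
Every declared welfare maximizer that charges at least the VCG payments, and in particular every Walrasian mechanism, satisfies $\poa^s_\gamma\le\poa^h_\gamma\le\rho_\gamma$. For the English Walrasian mechanism, $\poa^h_\gamma=\rho_\gamma$ for every $\gamma\ge0$, and $\poa^s_0>2.3$.
\end{theorem}

Next we give the optimal form of Theorem~4.2 of \cite{BLNP}, followed by an improvement for Walrasian prices.

\begin{theorem}\label{thm:bayes}
Every declared welfare maximizer satisfies $\bpoa^w_\gamma\le\alpha_\gamma$. For every $\gamma\ge0$, the supremum of $\bpoa^s_\gamma$ over those with property \textup{($\ast$)} equals $\alpha_\gamma$. For the English Walrasian mechanism, $\poa^w_\gamma=\bpoa^w_\gamma=\alpha_\gamma$.
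\end{theorem}

\begin{theorem}\label{thm:bayeswalras}
Every Walrasian mechanism satisfies $\bpoa^s_\gamma\le\bpoa^h_\gamma\le\beta_\gamma$.
\end{theorem}

The last two proofs use only deviations that depend on the agent's own valuation. Their upper bounds therefore also hold for mixed and coarse correlated equilibria.

\subsection{Ascending prices for a single agent}

Fix a pure Nash equilibrium $\vc b$ of a declared welfare maximizer, and an agent $i$. In this subsection we write $v,u,\Phi$ for $v_i,u_i,\Phi_i$. The first lemma says that the agent can buy any part of an available set at the given prices.

\begin{lemma}\label{lem:menu}
If $Z$ is available at $\vc p$ and $T\subseteq Z$, then $v(T)-\vc p(T)\le u$.
\end{lemma}

\begin{proof}
Let the agent bid additively, $p_j+\eta$ on each $j\in T$ and zero elsewhere, with $\eta>0$. Suppose he wins $T'$ and that $J=T\setminus T'$ is nonempty. Monotonicity, submodularity and the availability of $Z$ give, in turn,
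\begin{align*}
W_{-i}(M\setminus T')-W_{-i}(M\setminus T)
&\le W_{-i}\big((M\setminus T)\cup J\big)-W_{-i}(M\setminus T)\\
&\le W_{-i}\big((M\setminus Z)\cup J\big)-W_{-i}(M\setminus Z)\le\vc p(J).
\end{align*}
His bid on $T$ exceeds his bid on $T'$ by more than $\vc p(J)$. So giving him $T$ would yield more declared welfare, a contradiction. Hence $T'\supseteq T$, and he pays at most $\vc p(T)+\eta|T|$. Now use the equilibrium condition and let $\eta\to0$.
\end{proof}

The second lemma is one step of the price process.

\begin{lemma}\label{lem:step}
For all prices $\vc p$ and $0<\epsilon<1$ there are $\vc q\in\mathbb R^M_+$ and $r\ge0$ such that
\[
v(T)-\vc p(T)-\vc q(T)\le r\quad\text{for all }T,
\qquad
\Phi(\vc p+\epsilon\vc q)-\Phi(\vc p)\le\epsilon\Big(\frac u{1-\epsilon}-r\Big).
\]
\end{lemma}

\begin{proof}
Consider an auxiliary market with the bids $\vc b_{-i}$ and two more agents. One has the additive valuation $\vc p$, and the other has valuation $(1-\epsilon)\vc p+\epsilon v$. All are gross substitutes, so there is a Walrasian equilibrium. Let $\vc p'$ be its prices, and let $T_0$ and $T_1$ be the bundles of the two new agents, in that order.

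The additive agent's demand shows that $p'_j\le p_j$ on $T_0$ and $p'_j\ge p_j$ elsewhere. Raising the prices on $T_0$ to $p_j$ preserves the equilibrium. So we may write $\vc p'=\vc p+\epsilon\vc q$, with $\vc q\ge0$ and $\vc q(T_0)=0$.

Since $(1-\epsilon)\vc p+\epsilon v-\vc p'=\epsilon(v-\vc p-\vc q)$, the set $T_1$ maximizes $v-\vc p-\vc q$. Let $r\ge0$ be this maximum. The set $Z=T_0\cup T_1$ is available at $\vc p'$, so Lemma~\ref{lem:menu} gives
\[
u\ge v(T_1)-\vc p'(T_1)=r+(1-\epsilon)\vc q(T_1).
\]
Finally,
\[
\Phi(\vc p')-\Phi(\vc p)\le\vc p'(Z)-\vc p(Z)=\epsilon\,\vc q(T_1)\le\epsilon\,\frac{u-r}{1-\epsilon}\le\epsilon\Big(\frac u{1-\epsilon}-r\Big).\qedhere
\]
\end{proof}

A large $r$ means that the agent's surplus falls slowly, but it also slows the growth of $\Phi$. The main point is that this one saving can pay for the surplus on two bundles at once.

\begin{lemma}\label{lem:ascent}
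Fix prices $\vc p^0$, a number $\tau\ge1$ and $\eta>0$, and put $\theta=e^{-\tau}$. There are prices $\vc p$ with the following property. Write $D=\Phi(\vc p)-\Phi(\vc p^0)$, $s=v-\vc p$ and $s_0=v-\vc p^0$. Then for all sets $X,Y$,
\begin{align}
D+s(Y)&\le\tau u+\theta s_0(Y)+\eta,\label{eq:one}\\
D+s(Y)+s(X)&\le\tau u+\theta s_0(Y)+(e-1)\theta s_0(X)+\eta.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Let $h$ be a large integer, $\epsilon=1/h$ and $J=\lceil\tau h\rceil\ge h$. Apply Lemma~\ref{lem:step} repeatedly, obtaining $\vc p^{t+1}=\vc p^t+\epsilon\vc q^t$ and numbers $r_t\ge0$. Put $\vc p=\vc p^J$ and $s_t=v-\vc p^t$. For every $T$, the sequence $s_t(T)$ is nonincreasing and satisfies $s_{t+1}(T)\le(1-\epsilon)s_t(T)+\epsilon r_t$.

Define $\bar r_0=0$ and $\bar r_{t+1}=(1-\epsilon)\bar r_t+\epsilon r_t\ge0$. By induction,
\begin{equation}\label{eq:decay}
s_t(T)\le(1-\epsilon)^ts_0(T)+\bar r_t .
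\end{equation}
Let $A=\epsilon\sum_{t<J}\bar r_t\ge0$. Summing the recursion for $\bar r_t$ gives $\epsilon\sum_{t<J}r_t=\bar r_J+A$. Hence Lemma~\ref{lem:step} yields $D\le\epsilon Ju/(1-\epsilon)-\bar r_J-A$. Adding \eqref{eq:decay} for $t=J$,
\begin{equation}\label{eq:Y}
D+s(Y)\le\frac{\epsilon J}{1-\epsilon}\,u+(1-\epsilon)^Js_0(Y)-A .
\end{equation}
For $X$, we use monotonicity and average \eqref{eq:decay} over the last $h$ steps:
\begin{equation}\label{eq:X}
s(X)\le\epsilon\sum_{t=J-h}^{J-1}s_t(X)\le\big[(1-\epsilon)^{J-h}-(1-\epsilon)^J\big]s_0(X)+A .
\end{equation}
As $h\to\infty$, we have $\epsilon J\to\tau$, $(1-\epsilon)^J\to\theta$ and $(1-\epsilon)^{J-h}\to e\theta$. So for large $h$, \eqref{eq:Y} implies \eqref{eq:one}, and the sum of \eqref{eq:Y} and \eqref{eq:X} implies \eqref{eq:two}.
\end{proof}

\subsection{Efficiency of pure Nash equilibria}

For a bid profile with allocation $(x_i)$, let $X_i=x_i\setminus x_i^*$ be the items that agent $i$ holds but should not. Put
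\[
V=\sum_iv_i(X_i),\qquad B=\sum_ib_i(X_i),\qquad U=\sum_iu_i,\qquad
\ell_i=\sum_{k\ne i}\big[b_k(x_k)-b_k(x_k\setminus x_i^*)\big].
\]
We have $U\le\sw$ and $V\le\sw$. For a hereditarily $\gamma$-bounded profile, also $B\le(1+\gamma)V$.

\begin{lemma}\label{lem:sum}
For every agent $k$ and every $R\subseteq X_k$,
\[
\sum_{i\ne k}\big[b_k(x_k)-b_k(x_k\setminus(R\cap x_i^*))\big]\le b_k(X_k)-b_k(X_k\setminus R).
\]
In particular, $\sum_i\ell_i\le B$.
\end{lemma}

\begin{proof}
The sets $R\cap x_i^*$ with $i\ne k$ partition $R$. Add them one at a time to $X_k\setminus R$. By submodularity, each adds at least its marginal value with respect to the rest of $x_k$. This proves the inequality. For the last claim, take $R=X_k$ and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:master}
Consider a pure Nash equilibrium of a declared welfare maximizer. Let $\vc p^0$ be any price vector, and put $\phi_i=\Phi_i(\vc p^0)-\sum_{k\ne i}b_k(x_k)$. For $\tau\ge1$ and $\theta=e^{-\tau}$,
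\[
(1-\theta)\opt\le\tau U+\sum_i\phi_i-\theta\,\vc p^0(M)+B-V+(e-1)\theta\Big(V-\sum_i\vc p^0(X_i)\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ascent} to agent $i$, obtaining prices $\vc p$. The set $Z=x_i\cup x_i^*$ is the disjoint union of $X_i$ and $x_i^*$. Using it in the definition of $\Phi_i$ gives
\[
\Phi_i(\vc p)\ge\vc p(X_i)+\vc p(x_i^*)+\sum_{k\ne i}b_k(x_k\setminus x_i^*).
\]
That is, $D\ge\vc p(X_i)+\vc p(x_i^*)-\ell_i-\phi_i$. Substitute this in \eqref{eq:two} with $X=X_i$ and $Y=x_i^*$. The prices $\vc p$ cancel, and letting $\eta\to0$ gives
\[
v_i(x_i^*)+v_i(X_i)-\ell_i-\phi_i\le\tau u_i+\theta\big[v_i(x_i^*)-\vc p^0(x_i^*)\big]+(e-1)\theta\big[v_i(X_i)-\vc p^0(X_i)\big].
\]
Now sum over $i$ and apply Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Take $\tau=1$, and let $\vc p^0$ be Walrasian prices for the bids. Each $x_i$ is demanded and available at $\vc p^0$, so $\phi_i=\vc p^0(x_i)$. Lemma~\ref{lem:master} becomes
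\[
\Big(1-\frac1e\Big)\opt\le U+B-\frac Ve+\Big(1-\frac1e\Big)\sum_i\vc p^0(x_i\setminus X_i).
\]
Since $x_i$ is demanded, $\vc p^0(x_i\setminus X_i)\le b_i(x_i)-b_i(X_i)$. The right-hand side is therefore at most
\[
U+\frac{B-V}e+\Big(1-\frac1e\Big)\sum_ib_i(x_i)
\le\Big[1+\frac\gamma e+\Big(1-\frac1e\Big)(1+\gamma)\Big]\sw=\Big(2-\frac1e+\gamma\Big)\sw .
\]
Dividing by $1-1/e$ gives the bound. Example~\ref{ex:pure} shows that it is tight at $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walras}]
Take $\vc p^0=0$. Then $\phi_i$ is the VCG payment, so $\phi_i\le\pi_i$. Since $\tau\ge1$, we get $\tau U+\sum_i\phi_i\le\tau\,\sw$. Lemma~\ref{lem:master} now gives
\[
(1-\theta)\opt\le\big[\tau+\gamma+(e-1)\theta\big]\sw .
\]
Put $\Delta=\rho_\gamma-1$ and $\tau=\ln(e+\Delta)$. By \eqref{eq:constants} we have $\tau+\gamma=\Delta$, so
\[
\frac{\opt}{\sw}\le\frac{\Delta(e+\Delta)+e-1}{e+\Delta-1}=\Delta+1=\rho_\gamma .
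\]
The lower bounds are Examples~\ref{ex:hereditary} and~\ref{ex:strong}.
\end{proof}

\subsection{Efficiency of Bayes-Nash equilibria}

The price process depends on the other agents' bids, which an agent in a Bayesian game does not know. We use instead the deviations $t\,v_i$ for $0<t<1$. Fix a realization of the valuations and bids, and define
\[
f_i(T)=W_{-i}(M)-W_{-i}(M\setminus T),\qquad G_i(t)=\max_T\big[t\,v_i(T)-f_i(T)\big].
\]
The function $G_i$ is convex and piecewise linear, and $G_i(0)=0$. The bundle $T_t$ won by the bid $t\,v_i$ attains the maximum, so $G_i'(t)=v_i(T_t)$ for all but finitely many $t$. Let $\omega_i(t)$ be the utility of this deviation. At equilibrium, $\E[\omega_i(t)]\le\E[u_i]$ for every $t$.

Payments are at most bids, so $\omega_i(t)\ge(1-t)G_i'(t)$. Hence for $z>1$ and $\theta=1-1/z$,
\begin{equation}\label{eq:envelope}
\E[G_i(\theta)]\le\int_0^\theta\frac{\E[u_i]}{1-t}\,dt=\E[u_i]\ln z .
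\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Lemma~4.6 of \cite{BLNP} states that $\sum_if_i(y_i)\le W(M)$ for gross substitutes bids and every partition $(y_i)$ of $M$. We also have $G_i(\theta)\ge\theta v_i(x_i^*)-f_i(x_i^*)$ and $W(M)\le(1+\gamma)\sw$. Summing \eqref{eq:envelope} over $i$ therefore gives
\[
\theta\,\E[\opt]\le(1+\gamma+\ln z)\,\E[\sw].
\]
For $z=\alpha_\gamma$, the factor on the right is $\alpha_\gamma-1=\theta\alpha_\gamma$. The lower bounds are Examples~\ref{ex:bayes} and~\ref{ex:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayeswalras}]
Let $\vc p$ be the prices after the deviation $t\,v_i$, and put $\sigma=t\,v_i(T_t)-\vc p(T_t)$. Then $\omega_i(t)=(1-t)G_i'(t)+\sigma$. Write $Z=x_i\cup x_i^*$ and $\Lambda_i=v_i(X_i)+v_i(x_i^*)$.

Since $T_t$ is demanded, $\vc p(X_i)\ge t\,v_i(X_i)-\sigma$ and $\vc p(x_i^*)\ge t\,v_i(x_i^*)-\sigma$. Since $T_t$ is available,
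\[
\vc p(Z)-f_i(Z)\le\vc p(T_t)-f_i(T_t)=G_i(t)-\sigma .
\]
Together these give $\sigma\ge t\Lambda_i-f_i(Z)-G_i(t)$. Moreover, $f_i(Z)\le f_i(x_i)+\ell_i\le\pi_i+\ell_i$, where $\pi_i$ is the equilibrium payment. Thus
\[
\omega_i(t)\ge\frac d{dt}\big[(1-t)G_i(t)\big]+t\Lambda_i-\pi_i-\ell_i .
\]
Averaging over $t\in[\theta,1]$ and taking expectations,
\[
\E[u_i]\ge\E\Big[-G_i(\theta)+\frac{1+\theta}2\Lambda_i-\pi_i-\ell_i\Big].
\]
Combine this with \eqref{eq:envelope}, sum over $i$, and use Lemma~\ref{lem:sum}. This yields
\[
\frac{1+\theta}2\,\E[\opt+V]\le(1+\ln z)\,\E[\sw]+(1+\gamma)\,\E[V].
\]
Since $V\le\sw$ and $(1+\theta)/2\le1+\gamma$, we may replace $V$ by $\sw$ on both sides. Choose $z=(1+\beta_\gamma)/2$. Then $(1+\theta)/2=\beta_\gamma/(1+\beta_\gamma)$ and $2+\gamma+\ln z=\beta_\gamma$. Hence $\E[\opt+\sw]\le(1+\beta_\gamma)\E[\sw]$.
\end{proof}

\section{Conclusion}

Without overbidding, the factor $4$ of \cite{BLNP} for declared welfare maximizers can be replaced by $1+e/(e-1)$ for pure equilibria and by $\alpha_0$ for Bayes-Nash equilibria. Neither constant can be lowered. The English Walrasian mechanism does strictly better than the worst member of the class in both settings. For hereditarily bounded bids, its pure Price of Anarchy is exactly $\rho_\gamma$.

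The main question we leave open is the exact value for this mechanism when no agent overbids on any bundle. It lies between $2.300$ and $2.421$. The difficulty with Example~\ref{ex:hereditary} is that an agent who really valued all the items his slots accept could switch to cheap substitutes, and so escape his own barrier. We also do not know the optimal form of Theorem~\ref{thm:pure} for $\gamma>0$, or whether $\beta_\gamma$ can be lowered to $\rho_\gamma$.

\appendix
\section{Exposure in the Walrasian mechanism}\label{app:exposure}

Because Walrasian mechanisms lack property ($\ast$), a bid can exceed the agent's values and still never expose him to a loss. The following example shows that this changes the Price of Anarchy.

\begin{example}
There are $m$ identical items. Agent 1 values each at $1$ and bids $d$ slots of value $1$. Agent 2 has value $Q=(\sqrt{m+1}-\sqrt d)^2$ for any nonempty set, and bids slots of values $1-d/j$ for $j=d+1,\dots,m$. Whenever agent 2 wins $k\le m-d$ items, he pays at most $k(1-d/(m+1-k))\le Q$. If he wins more, he pays nothing. So both bids have exposure factor $0$.

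In the English mechanism prices are zero, and agent 2 has the largest possible utility. As in Example~\ref{ex:weak}, agent 1 cannot exceed utility $d$. This equilibrium has $\sw=d+Q$ and $\opt\ge m-1+Q$. As $m\to\infty$ with $\sqrt{d/m}\to(3-\sqrt5)/2$, the ratio of these two quantities tends to $(3+\sqrt5)/2\approx2.618>\rho_0$.
\end{example}

The price process still gives a bound below $4+2\gamma$ under this hypothesis.

\begin{theorem}
In any Walrasian mechanism, every pure Nash equilibrium whose bids have exposure factor $\gamma$ satisfies $\opt\le(3.79+1.85\gamma)\,\sw$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ascent} to each agent $i$ with $\vc p^0=0$ and $\tau=\ln4$, obtaining $\vc p^i$ and $D_i$. Average \eqref{eq:one} for the set $X_i$ with \eqref{eq:two} for $X=X_i$ and $Y=x_i^*$. Summing over $i$ gives
\begin{equation}\label{eq:app}
\sum_i\Big[D_i-\vc p^i(X_i)-\tfrac12\vc p^i(x_i^*)\Big]+V+\tfrac12\opt\le U\ln4+\tfrac18\opt+\tfrac e8V+n\eta .
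\end{equation}
It remains to bound the first sum from below. Define $\bar{\vc p}$ by $\bar p_j=p^i_j$ for $j\in x_i^*$. For an agent $k$, let
\[
H_k(t)=\max_{T\subseteq X_k}\big[b_k(T)-t\,\bar{\vc p}(T)\big].
\]

Suppose one opponent of $k$ bids additively, $t\bar p_j$ on items $j\in X_k$ and very high elsewhere, while the rest bid zero. Then $k$ wins a set $T$ attaining $H_k(t)$ and pays at least $t\,\bar{\vc p}(T)$. By the exposure bound, for almost every $t$,
\[
-H_k'(t)=\bar{\vc p}(T)\le\min\big\{\bar{\vc p}(X_k),\ (1+\gamma)v_k(X_k)/t\big\}.
\]
Integrate, using the first bound on $[0,\frac12]$ and the second on $[\frac12,1]$. Choose $R_k\subseteq X_k$ so that $X_k\setminus R_k$ attains $H_k(1)$. Since $H_k(0)=b_k(X_k)$, we obtain
\begin{equation}\label{eq:release}
\bar{\vc p}(R_k)-\big[b_k(X_k)-b_k(X_k\setminus R_k)\big]
=\bar{\vc p}(X_k)+H_k(1)-H_k(0)
\ge\tfrac12\bar{\vc p}(X_k)-(1+\gamma)v_k(X_k)\ln2 .
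\end{equation}

Let $R=\bigcup_kR_k$, and use the set $x_i\cup(R\cap x_i^*)$ in the definition of $\Phi_i(\vc p^i)$. Because $\pi_i$ is at least the VCG payment,
\[
D_i\ge\vc p^i(x_i)+\bar{\vc p}(R\cap x_i^*)-\sum_{k\ne i}\big[b_k(x_k)-b_k(x_k\setminus(R_k\cap x_i^*))\big]-\pi_i .
\]
Sum over $i$, and apply Lemma~\ref{lem:sum} and \eqref{eq:release}. Since $\sum_k\bar{\vc p}(X_k)=\sum_i\vc p^i(x_i^*\setminus x_i)$, the result is
\[
\sum_iD_i\ge\sum_i\Big[\vc p^i(x_i)+\tfrac12\vc p^i(x_i^*\setminus x_i)\Big]-(1+\gamma)V\ln2-\sum_i\pi_i .
\]
The bracket is at least $\vc p^i(X_i)+\frac12\vc p^i(x_i^*)$. Substituting in \eqref{eq:app} and letting $\eta\to0$ gives
\[
\tfrac38\opt\le\sw\ln4+\Big[(1+\gamma)\ln2-1+\tfrac e8\Big]V .
\]
The coefficient of $V$ is positive, and $V\le\sw$. Hence
\[
\opt\le\tfrac83\Big[(3+\gamma)\ln2-1+\tfrac e8\Big]\sw\le(3.79+1.85\gamma)\,\sw .\qedhere
\]
\end{proof}

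\end{document}
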